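\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator*{\mean}{mean}

\begin{document}
\title{\bf Monodromy and automorphisms of symplectic orbifolds\\ of arbitrary deformation type}
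\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion, valid in every dimension, for the monodromy group of an irreducible symplectic orbifold to contain the stable orthogonal group. Its main hypothesis is a bound on the squares of the wall classes. In dimension four we prove, with no hypothesis on the deformation type, that a symplectic automorphism of prime order has order at most $11$. We also determine the fixed loci of the two new automorphisms of Nikulin-type orbifolds found by Brandhorst, Menet and Muller.
\end{abstract}

\section{Introduction}

The global Torelli theorem turns questions about an irreducible symplectic orbifold $X$ into questions about the lattice $\HH^2(X,\Z)$, its wall divisors and its monodromy group $\Mon^2(X)$. These invariants are usually computed one deformation type at a time. The monodromy group was found by Markman for $\textnormal{K3}^{[n]}$-type \cite{Markman}, by Onorati for OG10-type \cite{Onorati}, and by Brandhorst, Menet and Muller for Nikulin-type \cite{BMM}. Each proof uses a geometric model of the deformation class. In each case the answer contains the group $O^{\sharp,+}$ of orientation-preserving isometries acting trivially on the discriminant group. Symplectic automorphisms are then classified by lattice computations \cite{BMM,HM,Mongardi}, and the primes which occur are always small.

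In this paper we ask how much of this can be proved without knowing the deformation type.

Let $\Lambda=\HH^2(X,\Z)$. A \emph{wall class} is a primitive vector $R$ of the dual lattice $\Lambda^\vee$ which is proportional to a wall divisor on some deformation of $X$. It determines a birational contraction of a suitable deformation, and we write $2c(R)$ for the codimension of the image of the exceptional locus (Definition \ref{defc}). So $c(R)=1$ for a divisorial contraction, and $c(R)=c$ for the contraction of a $\mathbb P^c$-bundle of codimension $c$. Hassett and Tschinkel \cite{HT} proposed that the size of $R^2$ is governed by the geometry of this contraction. Our first result says that a bound of this kind forces the monodromy group to be large.

\begin{thm}\label{thmA}
Let $X$ be an irreducible symplectic orbifold of any dimension. Assume that $\Lambda=\HH^2(X,\Z)$ is even, has rank $b\geq7$ and contains $U^{\oplus3}$, and that every wall class satisfies
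\begin{equation}\label{shallow}
-R^2<\frac{b+4c(R)-2}{6}.
\end{equation}
\begin{enumerate}
\item[(i)] The set of wall classes and the function $c$ are invariant under $SO^{\sharp,+}(\Lambda)$.
\item[(ii)] If some wall class with $c(R)=1$ is a vector of $\Lambda$ of square $-2$, then
\[O^{\sharp,+}(\Lambda)\subseteq\Mon^2(X).\]
\end{enumerate}
\end{thm}

For the proof we attach to each wall the jump of the top intersection form across it. These jumps are the residues of a cohomology class on the moduli space of K\"ahler structures. This makes their Fourier transforms the polar coefficients of Jacobi forms of negative weight. A set of walls with too little symmetry would produce such a form with a pole too small for its weight.

\begin{rmk}
For $b\geq11$, inequality \eqref{shallow} holds automatically when $c(R)=1$. It is then a condition on small contractions only. Moreover, if there are walls, the inequality cannot hold for all of them with $12$ in place of $6$. See Section \ref{comments3} for both facts.
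\end{rmk}

We then turn to automorphisms. By Nikulin \cite{Nikulin}, a symplectic automorphism of prime order of a K3 surface has order at most $7$. The next theorem is the analogue in dimension four. It covers all deformation types, known or not, and all values of $b_2$.

\begin{thm}\label{thmB}
Let $X$ be a four-dimensional irreducible symplectic orbifold. If $X$ has a symplectic automorphism of prime order $p$, then $p\leq11$.
\end{thm}

The bound is attained on manifolds of $\textnormal{K3}^{[2]}$-type, for which the theorem is due to Mongardi \cite{Mongardi}. Smooth fourfolds with $b_2=23$ have recently been shown to be of this type \cite{FWZ}. For orbifolds there are dozens of known deformation types \cite{BGMM,Fujiki,Menet33} and no classification. The general constraints of Fu and Menet \cite{FM} concern their Betti numbers and singularities. Note that Theorem \ref{thmB} includes automorphisms acting trivially on $\HH^2$, which lattice theory does not detect.

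The classification in \cite{BMM} contains two unexpected regular automorphisms, known there only through their action on cohomology. The fixed point formulas behind Theorem \ref{thmB} describe their geometry.

\begin{thm}\label{thmC}
Let $X$ be an orbifold of Nikulin-type and let $g$ be a symplectic automorphism of $X$.
\begin{enumerate}
\item[(i)] If $g$ has order $5$, then it has exactly seven fixed points, three of which are singular points of $X$.
\item[(ii)] If $g$ is an involution with coinvariant lattice $D_{10}(2)$, then its fixed locus consists of two surfaces, whose normalizations are Kummer surfaces with $16$ nodes. Blowing up their image in $X/g$ gives an irreducible symplectic orbifold with $b_2=8$, $b_3=0$ and exactly six singular points.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{thmA} is a criterion. We do not prove \eqref{shallow} in general, and in the examples where we check it the monodromy group was already known. Theorems \ref{thmB} and \ref{thmC} are unconditional. Theorem \ref{thmC} does not provide equations for the two automorphisms.
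\end{rmk}

Several ideas come from elsewhere. The space of K\"ahler structures was described by Amerik and Verbitsky \cite{AV}, and tautological classes on moduli of hyperk\"ahler manifolds were studied by Bergeron and Li \cite{BLi}. The function $\Phi$ of Section \ref{modular} is modelled on the prepotentials of Harvey and Moore \cite{HaMo} and the singular lifts of Borcherds \cite{Borcherds}. Recovering a modular form from such a function is in the spirit of Bruinier's converse theorem \cite{Bruinier}. The use of the holomorphic Lefschetz formula follows Nikulin, and its use on fourfolds follows \cite{Camere,FM,Mongardi}.

Section \ref{reminders} fixes the notation. Section \ref{monodromy} contains the proof of Theorem \ref{thmA}. Section \ref{automorphisms}, which is independent of Section \ref{monodromy}, contains the proofs of Theorems \ref{thmB} and \ref{thmC}.

\section{Reminders and notation}\label{reminders}

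\subsection{Lattices}

We write $x.y$ for the bilinear form and $q(x)=x^2$. Let $\Lambda$ be an even lattice of signature $(3,b-3)$ containing $U^{\oplus3}$, and put $V=\Lambda\otimes\Q$. A \emph{frame} is a system of isotropic vectors $e_i,f_i\in\Lambda$, $i=1,2,3$, with $e_i.f_i=1$, spanning mutually orthogonal hyperbolic planes $U_i$. Given a frame, we write
\[\Lambda=U_1\oplus T,\qquad T=U_2\oplus T_0,\qquad T_0=U_3\oplus K .\]
The lattice $K$ is negative definite of rank $b-6$. For $e$ isotropic and $a\perp e$, the Eichler transvection is
\[t(e,a)\colon v\longmapsto v-(a.v)e+(e.v)a-\tfrac12a^2(e.v)e .\]
It is additive in $a$. We abbreviate $\Gamma_0=SO^{\sharp,+}(\Lambda)$.

\begin{prop}[{\cite[Propositions 3.3 and 3.4]{GHS}}]\label{eichler}
The group $\Gamma_0$ is generated by the $t(e_1,a)$ and $t(f_1,a)$ with $a\in T$. Two primitive vectors of $\Lambda^\vee$ with the same square and the same class in $\Lambda^\vee/\Lambda$ lie in one $\Gamma_0$-orbit.
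\end{prop}

A frame is \emph{adapted} to $R\in\Lambda^\vee$ if $R\in T_0^\vee$ and $R.e_3=1$. By Proposition \ref{eichler}, every primitive $R\in\Lambda^\vee$ is equivalent to a vector $f_3+\lambda+te_3$ with $\lambda\in K^\vee$ and $t\in\Z$. Hence it has an adapted frame.

We denote by $S^j$ the space of homogeneous polynomials of degree $j$ on $V$, and we put $\cH_j(V)=S^j/qS^{j-2}$. We view its elements as functions on the isotropic cone. The decomposition into harmonic polynomials gives
\begin{equation}\label{harmonic}
S^{2n+1}/q^nS^1\simeq\bigoplus_{k=1}^n\cH_{2k+1}(V).
\end{equation}

\subsection{Orbifolds and wall divisors}

An \emph{irreducible symplectic orbifold} is a compact K\"ahler orbifold with singular locus of codimension at least $4$, whose smooth locus is simply connected and has a one-dimensional space of holomorphic $2$-forms, spanned by a symplectic form. Manifolds are included.

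Let $X$ be such an orbifold, of dimension $2n$, with lattice $\Lambda$ as in Theorem \ref{thmA}. Fix a connected component of the moduli space of marked deformations of $X$, and let $\Gamma\subseteq O^+(\Lambda)$ be the monodromy group. Let $\cT$ be the manifold of pairs $(\sigma,\omega)$, where $\sigma$ is a point of the period domain and $\omega\in\sigma^\perp$ is a real class of square $2$ such that $(\Rea\sigma,\Ima\sigma,\omega)$ is positively oriented. For $R^2<0$ put
\[\cT_R=\{(\sigma,\omega)\in\cT\mid \sigma.R=\omega.R=0\}.\]
This is a connected submanifold of codimension $3$, cooriented by $(\sigma.R,\omega.R)\in\C\times\R$. The $\cT_R$ with $R\in\Lambda^\vee$ and $R^2$ bounded form a locally finite family. We use the following results.

\begin{enumerate}
\item[(a)] The group $\Gamma$ has finite index in $O(\Lambda)$ \cite[Theorem 8.2]{BL}.
\item[(b)] The set of wall classes is $\Gamma$-invariant \cite[Theorem 1.2]{MR1}, and their squares are bounded \cite[Proposition 7.7]{LMP}.
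\item[(c)] A pair $(\sigma,\omega)$ consists of the period and a K\"ahler class of a marked orbifold in our component if and only if it lies on no $\cT_R$ with $R$ a wall class. This marked orbifold is then unique \cite[Theorem 1.1 and Section 4]{MR1}.
\item[(d)] The reflection in a prime exceptional divisor of a projective member is a monodromy operator \cite[Theorem 3.10]{LMP}.
\item[(e)] Crepant birational morphisms of symplectic varieties are semismall \cite[Proposition 3.5]{BGMM}.
\end{enumerate}

Let $R$ be a wall class. Choose $h\in\Lambda\cap R^\perp$ with $h^2>0$, and a period $\sigma$ with $\sigma^\perp\cap V=\Q h+\Q R$ for which $h$ lies in the positive cone. For small $\varepsilon>0$, let $X_\pm$ be the marked orbifold with period $\sigma$ on which $h\pm\varepsilon R$ is K\"ahler. Both are projective, and $h$ is nef and big on them, but not ample.

\begin{defi}\label{defc}
We denote by $2c(R)$ the codimension of the image of the exceptional locus of the contraction of $X_+$ defined by $h$.
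\end{defi}

Lemma \ref{jump} will show that $c(R)$ is an integer independent of the choices. Its proof also shows that $c(R)=1$ exactly when a divisor is contracted. The class of such a divisor is proportional to $R$, so the reflection in $R$ then lies in $\Gamma$ by (d).

\section{The monodromy group}\label{monodromy}

In this section we prove Theorem \ref{thmA}. Inequality \eqref{shallow} is not used before Section \ref{proofA}.

\subsection{Walls as residues}

Let $\pi\colon\cX\to M$ be a family of deformations of $X$ over a topological base. Regard the $S^j$ as local systems on $M$. The identity of $V$ is a section $u_0$ of $R^2\pi_*\Q\otimes S^1$.

We claim that $u_0$ lifts to a class $u\in\HH^2(\cX,\pi^*S^1)$. As $R^1\pi_*\Q=0$, the only obstruction in the Leray spectral sequence is $d_3u_0\in\HH^3(M,S^1)$. We have $u_0^{2n+1}=0$, and by the Fujiki relation $u_0^{2n}$ is a nonzero multiple of $q^n$. The Leibniz rule gives $q^nd_3u_0=0$ in $E_3^{3,4n}\subseteq\HH^3(M,S^{2n+1})$. Multiplication by $q^n$ is a split injection of local systems, so $d_3u_0=0$.

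The lift $u$ is unique up to $\HH^2(M,S^1)$. Changing it changes $\pi_*(u^{2n+1})$ by an element of $q^n\HH^2(M,S^1)$. We obtain a canonical class, compatible with base change:
\[\kappa=\pi_*(u^{2n+1})\in\HH^2(M,S^{2n+1}/q^nS^1).\]

For $B_0>0$, let $\cT(B_0)$ be the complement in $\cT$ of all $\cT_R$ with $R\in\Lambda^\vee$ and $-B_0\leq R^2<0$. Take $B_0$ large enough for all wall classes to be included. By (c), $\cT(B_0)$ is the coarse space of a topological stack of marked orbifolds with a K\"ahler class. This stack has a universal family and an action of $\Gamma$. Its stabilizers are finite, so they do not affect rational cohomology. We thus get an equivariant class
\[\kappa\in\HH^2_\Gamma\bigl(\cT(B_0),S^{2n+1}/q^nS^1\bigr).\]

Let $R\in\Lambda^\vee$ be primitive and negative. The \emph{residue} of $\kappa$ at $R$ is its integral over a small sphere linking $\cT_R$ at a general point. The other $\cT_{R'}$ meet $\cT_R$ in codimension $3$, so the residue does not depend on the point. It is therefore fixed by the stabilizer of $R$ in $\Gamma$, whose Zariski closure contains $SO(R^\perp)$ by (a). Hence the residue has a unique representative of the form
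\[p_R(\alpha)=\sum_{i=1}^na_i(R)\,(\alpha.R)^{2i+1}q(\alpha)^{n-i},\qquad a_i(R)\in\Q .\]
The functions $a_i$ are $\Gamma$-invariant. They are even, since replacing $R$ by $-R$ reverses the coorientation. They vanish if $R$ is not a wall class, because the family then extends across the general point of $\cT_R$.

\begin{lem}\label{jump}
If $R$ is a wall class, then $p_R\neq0$, and $c(R)$ is the least $i$ with $a_i(R)\neq0$.
\end{lem}

\begin{proof}
Keep the notation of Definition \ref{defc}. Choose a small disc $\Delta$ of periods orthogonal to $h$, through $\sigma$ and transverse to $R^\perp$. It gives deformations $\cX_\pm\to\Delta$ of $X_\pm$. Away from the origin $h$ is K\"ahler, so the two families are isomorphic over the punctured disc. This isomorphism extends to a bimeromorphic map which is bimeromorphic on the central fibres, by the usual limit-of-graphs argument (see \cite[Proposition 3.22]{Menet20}). Sections of multiples of $h$ extend from the central fibres by Kawamata--Viehweg vanishing. Thus $h$ defines small contractions $\cX_\pm\to\cY$ onto the same space.

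Let $\widetilde\cX$ be a common resolution. A class $\alpha\in V$ extends to $\cX_\pm$, and we write $\alpha_\pm$ for the pullbacks to $\widetilde\cX$. They agree off the central fibre. So $\alpha_--\alpha_+$ is the class of a $\Q$-divisor $E(\alpha)$ which is exceptional over $\cY$. By the negativity lemma $E(\alpha)$ is unique. It is linear in $\alpha$, and $E(h)=0$.

A linking sphere of $\cT_R$ is the boundary of $\Delta\times[-\varepsilon,\varepsilon]$, where the second factor moves the K\"ahler class in the direction of $R$. The family over it is obtained by gluing $\cX_+$ and $\cX_-$ along their boundaries. The compactly supported class $E(\alpha)$ specifies a gluing of $\alpha_+$ with $\alpha_-$, that is, a lift $u$. Up to sign, the residue is therefore represented by
\[P(\alpha)=E(\alpha)\cdot\sum_{i+j=2n}\alpha_+^i\alpha_-^j .\]

The contracted curves of $X_\pm$ have classes proportional to $R$. Let $\beta\in V$ be positive on those of $X_+$; it is then negative on those of $X_-$. Put $E=E(\beta)$. Since $-E=\beta_+-\beta_-$ is nef over $\cY$, the divisor $E$ is effective. Let $E'$ be its pushforward to the graph of $\cX_+\dashrightarrow\cX_-$. This is an effective cycle of dimension $2n$ in $X_+\times_\cY X_-$.

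Let $Z\subset\cY$ be the union of the images of the two exceptional loci, and let $z=\dim Z$. Every component of $Z$ is dominated by a component of $E'$. Otherwise, over its general point, $E$ would be exceptional and numerically trivial over the normalized graph, hence zero. This is impossible, as $E$ is negative on the curves which are contracted in $\cY$ but not in the graph.

The coefficient of $t^a$ in $P(th+\beta)$ is
\[\binom{2n+1}{a}\,h^a\cdot E'\cdot\sum_{i+j=2n-a}\beta_+^i\beta_-^j .\]
It vanishes for $a>z$. The class $h^z\cdot E'$ is represented by a nonzero effective cycle of dimension $2n-z$. This cycle lies in products $F_+\times F_-$ of fibres over general points of the $z$-dimensional components of $Z$. By (e), $\dim F_\pm\leq c:=(2n-z)/2$. Hence both dimensions equal $c$, so $c=c(R)$ is a positive integer, and the components of the cycle are products of $c$-dimensional components of $F_+$ and $F_-$. Only the term $i=j=c$ survives. It is nonzero, since $\beta_+$ is ample on $F_+$ and $-\beta_-$ is ample on $F_-$.

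So $P(th+\beta)$ has degree exactly $2n-2c$ in $t$, for all $\beta$ in an open half-space. Now $\pm P=p_R+q^n\ell$ with $\ell$ linear. Comparing degrees in $t$ gives $\ell=0$, $a_i(R)=0$ for $i<c$, and $a_c(R)\neq0$.
\end{proof}

\begin{defi}
Let $k\geq1$. A function $\mu$ on the primitive negative vectors of $\Lambda^\vee$ is a \emph{residue function of degree $2k+1$} if there are a subgroup $\Gamma'\subseteq O^+(\Lambda)$ of finite index, a number $B_0$, and a class in $\HH^2_{\Gamma'}(\cT(B_0),\cH_{2k+1}(V))$ whose residue at each $R$ is $\mu(R)(\alpha.R)^{2k+1}$.
\end{defi}

The residue functions of a given degree form a $\Q$-vector space, stable under $O^+(\Lambda)$. The components of $\kappa$ in \eqref{harmonic} provide residue functions
\begin{equation}\label{muk}
\mu_k(R)=a_k(R)+\sum_{i>k}C_{ik}\,(R^2)^{i-k}a_i(R),\qquad 1\leq k\leq n,
\end{equation}
where the constants $C_{ik}$ do not depend on $R$.

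\subsection{An inequality for residue functions}\label{modular}

Let $\mu$ be a residue function of degree $2k+1$. Extend it to all negative vectors of $V$ by $\mu(xR)=|x|^{-2k-1}\mu(R)$ for $x\in\Q^\times$. The \emph{mean} of a periodic function on $\Q^d$ with discrete support is its sum over a fundamental domain, divided by the volume of the domain. Given a frame, we put
\[\nu(r)=\mean_{s}\,\mu(r+se_1),\qquad \widehat\mu(\beta)=\mean_{s,t}\,\mu(\beta+se_1+te_2)\,e^{2\pi it},\]
for negative vectors $r\in T_\Q$ and $\beta\in T_{0,\Q}$. The supports are discrete because of the bound $B_0$. Periodicity comes from the transvections in $\Gamma'$.

\begin{prop}\label{inequality}
Assume that $\mu$ vanishes on the primitive vectors of $\Lambda^\vee$ of square less than $-B$. If $\widehat\mu(\beta)\neq0$ for some $\beta$ with $m:=\beta.e_3>0$, then
\[12\,mB\geq b+4k-2 .\]
\end{prop}

\begin{proof}
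Put $w=2k+2$. Fix $y>0$ with $2y^2>B_0$ and let $\omega=ye_1+y^{-1}f_1$. Let $D$ be the component of the period domain of $T$ for which $(z,\omega)\in\cT$ when $z\in D$. Let $D^\circ$ be the complement in $D$ of the hyperplanes $r^\perp$ with $r\in T^\vee$ and $-B_0\leq r^2<0$. Choose a neat subgroup $\Gamma_T\subset SO^+(T)$ of finite index and a $\Gamma_T$-stable sublattice $L\subseteq T$ of finite index, such that $\Gamma_T$ and $t(e_1,L)$ lie in $\Gamma'$. Put $M=\Gamma_T\backslash D$ and $M^\circ=\Gamma_T\backslash D^\circ$.

\medskip\noindent\emph{Step 1: a class of degree one on $M^\circ$.}
Consider the map
\[D\times T_\R\to\cT,\qquad (z,v)\mapsto t(e_1,v)(z,\omega).\]
Suppose that the image of $(z,v)$ lies on $\cT_R$, with $R\in\Lambda^\vee$ and $R^2\geq-B_0$. Write $t(e_1,-v)R=xe_1+r+x'f_1$, so that $x'=R.e_1\in\Z$. Orthogonality to $\omega$ gives $x=-x'y^2$, and orthogonality to $z$ gives $r^2\leq0$. Hence $R^2\leq-2x'^2y^2$, and $x'=0$. Thus $R=r+se_1$, and the preimage of $\cT_R$ is given by
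\begin{equation}\label{preimage}
z.r=0,\qquad s+v.r=0 .
\end{equation}
In particular, the class defining $\mu$ pulls back to the torus bundle $(\Gamma_T\ltimes L)\backslash(D^\circ\times T_\R)$ over $M^\circ$.

The group $L$ acts unipotently on $\cH_{w-1}(V)$, so its cohomology is that of the abelian Lie algebra $T_\Q$. Therefore $\HH^2(L,\cH_{w-1}(V))$ is an $SO(T)$-subquotient of $\wedge^2T_\Q\otimes\cH_{w-1}(V)$. As an $SO(T)$-module, $\cH_{w-1}(V)$ is a sum of modules $\cH_i(T)$. None of them is isomorphic to the irreducible module $\wedge^2T_\Q$, since $T$ has rank at least $5$. So $\HH^2(L,\cH_{w-1}(V))$ has no $\Gamma_T$-invariants. By the Leray spectral sequence, our class has a well-defined component in $\HH^1\bigl(M^\circ,\HH^1(L,\cH_{w-1}(V))\bigr)$.

An isotropic vector $a\in T$ is fixed by $t(e_1,a)$. So we may send a Lie algebra cocycle $\xi$ to the function $a\mapsto\xi(a)(a)$ on the isotropic cone of $T$, and coboundaries go to zero. This is an $SO(T)$-equivariant map $\HH^1(L,\cH_{w-1}(V))\to\cH_w(T)$. It yields a class
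\[\epsilon\in\HH^1(M^\circ,\cH_w(T)).\]

Let $\gamma$ be a small circle around a general point of $r^\perp$, and let $a\in L$ be isotropic with $a.r\neq0$. The number $\epsilon(\gamma)(a)$ is the integral of the original class, evaluated at $a$, over the torus $\gamma\times(\R a/\Z a)$. Fill in $\gamma$ by a disc and apply Stokes' theorem. By \eqref{preimage}, we collect the residues at the vectors $r+se_1$, where $s$ runs through an interval of length $|a.r|$. Each is counted with the sign of $a.r$. Up to a universal sign, we get
\begin{equation}\label{reseps}
\epsilon(\gamma)(a)=\nu(r)\,(a.r)^w .
\end{equation}
Such vectors $a$ are Zariski dense in the isotropic cone, so \eqref{reseps} holds in $\cH_w(T)$.

\medskip\noindent\emph{Step 2: a multivalued modular form.}
The local system $\cH=\cH_w(T)$ underlies a polarized variation of Hodge structure of weight $0$ on the quasi-projective manifold $M$. Remove from $M$ the points where two of the hyperplanes meet, and call the result $M'$. Then $Z=M'\setminus M^\circ$ is a smooth divisor and $\pi_1(M')=\Gamma_T$. This group is a lattice in a simple Lie group of real rank two, because $b\geq7$. Hence $\HH^1(M',\cH)=0$ by the vanishing theorem of Raghunathan and Margulis \cite[Chapter IX]{Margulis}. The residue map
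\[\HH^1(M^\circ,\cH)\to\HH^0(Z,\cH)(-1)\]
is therefore injective. It is a morphism of mixed Hodge structures \cite{Saito}. The section $(a.r)^w$ has type $(0,0)$ along $r^\perp$. By \eqref{reseps} and strictness, $\epsilon$ lies in $F^1$.

The Hodge filtration is computed by the logarithmic de Rham complex. So, on a fine open cover of $M'$, the class $\epsilon$ is represented by closed forms $\eta_i\in\Omega^1(\log Z)\otimes F^0$ and sections $s_{ij}\in F^1$ with $\eta_i-\eta_j=\nabla s_{ij}$. Choose multivalued sections $\phi_i$ of $\cH\otimes\cO$ with $\nabla\phi_i=\eta_i$. The differences $\phi_i-\phi_j-s_{ij}$ are flat. Evaluation of a polynomial at the period $z$ kills $F^1$. Hence the functions $\phi_i(z)$ differ from each other by elements of $\cH_w(T)_\C$.

After multiplication by a constant, we obtain a multivalued holomorphic function $\Phi$ on the cone over $D^\circ$, homogeneous of degree $w$, with two properties:
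\begin{itemize}
\item any two branches of $\Phi$, or of its $\Gamma_T$-translates, differ by a polynomial of degree $w$ in $z$;
\item near a general point of $r^\perp$, the function $\Phi-\nu(r)(z.r)^w\log(z.r)$ is holomorphic.
\end{itemize}

\medskip\noindent\emph{Step 3: Fourier coefficients.}
Use the tube domain coordinates
\[z=\zeta+f_2-\tfrac12\zeta^2e_2,\qquad \zeta\in T_{0,\R}+iC,\]
where $C$ is a component of the positive cone of $T_0$. We may assume that $e_3\in\overline C$. Indeed, we can change the signs of $e_3$, $f_3$ and $\beta$, which conjugates $\widehat\mu(\beta)$.

Write $Y=\Ima\zeta$. If $r=r_0+te_2+xf_2\in T^\vee$ with $x\neq0$, the equation $z.r=0$ reads $(\zeta-r_0/x)^2=r^2/x^2$. It implies $Y^2\leq-r^2$. So over the convex set $\Omega=\{Y\in C\mid Y^2>B_0\}$, the only deleted hyperplanes are of the form $\zeta.r_0+t=0$.

For $v\in T_{0,\R}$, the derivative $\Phi_v=\partial_v^{2w+1}\Phi$ is single-valued and periodic under a lattice in $T_0$, since a polynomial of degree $w$ in $z$ has degree at most $2w$ in $\zeta$. Let $Y\in\Omega$ lie outside the locally finite family of hyperplanes $r_0^\perp$. For $\beta\neq0$, the coefficient of $e^{2\pi i\beta.\zeta}$ in the Fourier expansion of $\Phi_v$ along $T_{0,\R}+iY$ has the form
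\[(2\pi i\,\beta.v)^{2w+1}A_Y(\beta).\]
Here $A_Y(\beta)$ is independent of $v$, because derivatives commute, and it is locally constant in $Y$.

Let $Y$ cross a hyperplane $r_0^\perp$ at a general point, and put $\xi=\zeta.r_0$. Over a neighbourhood of that point, $\Phi_v$ differs by a holomorphic periodic function from
\[(w!)^2(v.r_0)^{2w+1}\sum_t\frac{\nu(r_0+te_2)}{(\xi+t)^{w+1}} .\]
By the Lipschitz summation formula, the last sum equals
\[\pm\frac{(-2\pi i)^{w+1}}{w!}\sum_{\pm d>0}d^w\,\mean_t\bigl(\nu(r_0+te_2)e^{2\pi idt}\bigr)\,e^{2\pi id\xi}\qquad\text{for }\pm\Ima\xi>0 .\]
So only the coefficients with $\beta$ proportional to $r_0$ change. It follows that, for $\beta^2<0$, the number $A_Y(\beta)$ depends only on the sign of $\beta.Y$. Call it $A^\pm(\beta)$. Rescaling $r_0$ to be $\beta$ and taking $d=1$, we find
\[A^+(\beta)-A^-(\beta)=C_w\,\widehat\mu(\beta)\]
for a constant $C_w\neq0$.

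We show that $A^-(\beta)=0$ by Koecher's argument. The function $A^-$ is invariant under $\Gamma_T\cap SO^+(T_0)$. The lattice $T_0$ is isotropic of rank at least $3$, so there is a rational isotropic vector $e\in\overline C$ with $\beta.e<0$. Let $\gamma\in\Gamma_T$ be a nontrivial transvection of $T_0$ along $e$, and fix $Y$. The numbers $x_l=\gamma^l\beta.Y$ tend to $-\infty$. The Fourier coefficients of $\Phi_Y$ along $T_{0,\R}+iY$ are bounded, so $|A^-(\beta)|\,|x_l|^{2w+1}e^{-2\pi x_l}$ is bounded. Hence $A^-(\beta)=0$, and
\begin{equation}\label{coefficient}
A^+(\beta)=C_w\,\widehat\mu(\beta)\qquad\text{whenever }\beta^2<0 .
\end{equation}

\medskip\noindent\emph{Step 4: a Jacobi form.}
Write $\zeta=\tau f_3+\mathfrak z+\rho e_3$, with $\Ima\tau>0$ and $\mathfrak z\in K_\C$. The vector $z$ is affine-linear in $\rho$, so $\Psi=\partial_\rho^{w+1}\Phi$ is single-valued. It has no singularity along the hyperplanes with $r.e_2=r.e_3=0$, since there $z.r$ does not involve $\rho$. The other hyperplanes are absent when $\Ima\rho$ is large, by the estimate of Step 3 applied to $e_2$ and to $e_3$. For such $\rho$ we can therefore expand
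\[\Psi=\sum_{m'}\varphi_{m'}(\tau,\mathfrak z)\,e^{2\pi im'\rho},\]
with $\varphi_{m'}$ holomorphic for all $(\tau,\mathfrak z)$.

Translation in $\rho$ is the centre of the Jacobi group of the plane $\langle e_2,e_3\rangle$. So $\varphi_m$ transforms as a Jacobi form of weight $-w$ and index $m$ under a subgroup of finite index. Its Fourier coefficients are indexed by the $\beta'$ with $\beta'.e_3=m$. By \eqref{coefficient}, those with $\beta'^2<0$ are a fixed nonzero multiple of $\widehat\mu(\beta')$. In particular $\varphi_m\neq0$.

If $\widehat\mu(\beta')\neq0$, then $\beta'+se_1+te_2=xR$ for some $x>0$ and some primitive $R$ with $\mu(R)\neq0$. From $x(R.e_3)=m$ we get $x\leq m$, hence $\beta'^2\geq-m^2B$. In the theta decomposition $\varphi_m=\sum h_\lambda(\tau)\theta_\lambda(\tau,\mathfrak z)$, the index $\beta'$ contributes the exponent $\beta'^2/2m$ to some $h_\lambda$. So every $h_\lambda$ has order at least $-mB/2$ at infinity. The same bound holds at the other cusps. They correspond to the frames obtained by a change of basis in $SL_2(\Z)$ of $\langle e_2,e_3\rangle$, and such a change does not affect $\Phi$.

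The $h_\lambda$ have weight $-w-(b-6)/2$. Put $l=6mB-w-(b-6)/2$, and let $\eta$ be Dedekind's function. Then
\[N(\tau)=(\Ima\tau)^{l}\,|\eta(\tau)|^{24mB}\sum_\lambda|h_\lambda(\tau)|^2\]
is a nonzero function on a modular curve, and it is $O((\Ima\tau)^l)$ at every cusp. If $l<0$, it attains a positive maximum, while $\log N$ is strictly subharmonic. This is impossible. So $l\geq0$, which is the claimed inequality.
\end{proof}

\subsection{Invariance of the walls}\label{proofA}

\begin{lem}\label{level}
Let $\mu$ be a residue function of degree $2k+1$ which vanishes on the primitive vectors of square less than $-B$. Let $R\in\Lambda^\vee$ be primitive with $R^2=-B$.
\begin{enumerate}
\item[(i)] If $\mu(R)\neq0$, then $12B\geq b+4k-2$.
\item[(ii)] If $6B<b+4k-2$, then $\mu$ is constant on the orbit $\Gamma_0R$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a frame adapted to $R$ and put $G(s,t)=\mu(R+se_1+te_2)$. If $(s,t)\in\Q^2$ has exact denominator $d$, then $d(R+se_1+te_2)$ is primitive in $\Lambda^\vee$, of square $-d^2B$. So $G$ is a periodic function supported on $\Z^2$.

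Suppose that $G$ has a nonzero Fourier coefficient at a character of $\Z^2$ of exact order $N$. After a change of basis of $\langle e_1,e_2\rangle$, and the dual change of basis of $\langle f_1,f_2\rangle$, this character is $(s,t)\mapsto e^{2\pi it/N}$. Then $\widehat\mu(R/N)\neq0$. Proposition \ref{inequality} with $m=1/N$ gives
\[12B\geq N(b+4k-2).\]
This proves (i). Under the hypothesis of (ii) it forces $N=1$, so $G$ is constant.

Consider the equivalence relation on $\Gamma_0R$ generated by $R'\sim R'\pm e_1'$, where $e_1'$ is the first vector of any frame adapted to $R'$. We have just shown that $\mu$ is constant on each equivalence class. The relation is $\Gamma_0$-invariant. Let $S\subseteq\Gamma_0$ be the stabilizer of the class of $R$. It contains $t(e_1,a)$ for $a\in T\cap R^\perp$, because these fix $R$. It contains $t(e_1,e_3)$, which sends $R$ to $R-e_1$. Since $R.e_3=1$, it contains $t(e_1,a)$ for all $a\in T$. Exchanging $e_1$ and $f_1$ gives another adapted frame, so $S$ also contains all $t(f_1,a)$. By Proposition \ref{eichler}, $S=\Gamma_0$, and there is only one class.
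\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) By (a), each function $a_i$ has only finitely many $\Gamma_0$-translates. Let $\overline a_i$ be their average, and put $a_i'=a_i-\overline a_i$. By Lemma \ref{jump}, it suffices to show that all the $a_i'$ vanish.

Assume that they do not. By (b), there is a primitive $R$ with some $a_i'(R)\neq0$ for which $B=-R^2$ is maximal. Let $k$ be the largest index such that $a_k'$ is not identically zero on $\Gamma_0R$. Then $a_k(R')\neq0$ for some $R'\in\Gamma_0R$. So $R'$ is a wall class with $c(R')\leq k$, and \eqref{shallow} gives $6B<b+4k-2$.

Let $\mu$ be the difference between $\mu_k$ and its $\Gamma_0$-average. It is a residue function of degree $2k+1$. By \eqref{muk}, it vanishes on the primitive vectors of square less than $-B$, and it equals $a_k'$ on $\Gamma_0R$. By Lemma \ref{level} (ii), $a_k'$ is constant on this orbit. Its average is zero, so it vanishes there. This contradicts the choice of $k$.

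(ii) The vectors of $\Lambda$ of square $-2$ and divisibility $1$ form one $\Gamma_0$-orbit. By (i), they are all wall classes with $c=1$. So the reflections $s_r$ in these vectors all lie in $\Gamma$. If such a vector $r$ lies in $T$, then $s_rs_{r-e_1}=t(e_1,r)$, and likewise for $f_1$. These $r$ generate $T$: those in $U_2\oplus U_3$ generate $U_2\oplus U_3$, and for $x\in K$ the vector $x+e_2-(1+x^2/2)f_2$ is one of them. By Proposition \ref{eichler}, $\Gamma_0\subseteq\Gamma$. Finally, $\Gamma_0$ and any $s_r$ generate $O^{\sharp,+}(\Lambda)$.
\end{proof}

\subsection{Comments on the hypothesis}\label{comments3}

If $c(R)=1$, the reflection in $R$ preserves $\Lambda$. As $R$ is primitive in $\Lambda^\vee$, this means that $2R/R^2\in\Lambda$. Hence $4/R^2\in2\Z$ and $-R^2\leq2$. So \eqref{shallow} holds for such $R$ when $b\geq11$.

In the opposite direction, let $R$ be any wall class. By Lemma \ref{jump} and \eqref{muk}, we have $\mu_k(R)\neq0$ for some $k\geq c(R)$. Apply Lemma \ref{level} (i) to a primitive vector of least square in the support of $\mu_k$. We find, without assuming \eqref{shallow}, a wall class $R'$ with
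\[-R'^2\geq\frac{b+4c(R)-2}{12}.\]
Equality holds for K3 surfaces.

For Nikulin-type, $b=16$, and the wall classes have square $-1$ or $-2$ with $c=1$, and $-3/2$ or $-3$ with $c=2$ \cite{BMM,MR2}. For OG10-type, $b=24$ and $-R^2\leq4$ \cite{MO}. For $\textnormal{K3}^{[n]}$-type with $2\leq n\leq5$, $b=23$ and $-R^2\leq(n+3)/2$ \cite{BHT}. Inequality \eqref{shallow} holds in all these cases.

\section{Symplectic automorphisms in dimension four}\label{automorphisms}

From now on, $X$ is an arbitrary irreducible symplectic orbifold of dimension four. Its singular points are isolated.

\subsection{Two fixed point formulas}

Let $g$ be a symplectic automorphism of prime order $p$. At a fixed point $x$, let $G_x\subset Sp_4(\C)$ be the local group; it acts freely outside the origin. Let $\widetilde G_x$ be the group of all lifts of powers of $g$ to the local chart, so that $\widetilde G_x/G_x\simeq\Z/p$. A lift is \emph{isolated} if it does not have the eigenvalue $1$. We then write its eigenvalues as $e^{\pm i\alpha},e^{\pm i\beta}$.

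A \emph{fixed surface} is the normalization $F$ of a two-dimensional component of the fixed locus. It is a compact K\"ahler symplectic orbifold surface. So it is a torus, or its minimal resolution is a K3 surface. Let $N_F$ be its normal bundle, on which $g$ has eigenvalues $e^{\pm i\theta_F}$. All Chern numbers are taken in the orbifold sense. For a $g$-invariant hyperk\"ahler metric, $F$ is a hyperk\"ahler suborbifold, and both $T_F$ and $N_F$ have anti-self-dual curvature. Hence $c_2(F)\geq0$ and $c_2(N_F)\geq0$. Put
\[f(\theta)=\frac1{2-2\cos\theta}.\]
Note that $f(\theta)\geq\frac14$ and $f(\theta)>\theta^{-2}$.

\begin{lem}\label{lefschetz}
Let $t_j$ be the trace of $g$ on $\HH^j(X,\Q)$, and write $f_F=f(\theta_F)$. Then
\begin{align}
\sum_x\frac1{|G_x|}\sum f(\alpha)f(\beta)+\sum_F\Bigl(\frac{f_F}{12}c_2(F)+\frac{6f_F^2-f_F}2c_2(N_F)\Bigr)&=3,\label{L1}\\
\sum_x\frac1{|G_x|}\sum\bigl(f(\alpha)+f(\beta)\bigr)+\sum_F\Bigl(f_F+\frac1{12}\Bigr)c_2(F)&=8+2t_2-\frac{t_3}2,\label{L2}
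\end{align}
where the inner sums run over the isolated lifts of $g$ at $x$. All terms on the left are nonnegative.
\end{lem}

\begin{proof}
Let $L(\cdot)$ denote the holomorphic Lefschetz number of $g$. We have $L(\cO)=3$. Serre duality and $T_X\simeq\Omega^1_X$ show that $\HH^{1,3}$ is dual to $\HH^{1,1}$ and that $\HH^{1,2}$ is self-dual. Hence $L(\Omega^1)=-2(t_2-2)+t_3/2$. So the right hand sides are $L(\cO)$ and $4L(\cO)-L(\Omega^1)$.

Now apply the equivariant form of Kawasaki's Riemann--Roch theorem \cite{Kawasaki}. For an isolated lift $h$, we have $\det(1-h)^{-1}=f(\alpha)f(\beta)$ and $4-\operatorname{tr}h=f(\alpha)^{-1}+f(\beta)^{-1}$. For a fixed surface, let $\pm y$ be the Chern roots of $N_F$, so that $y^2=-c_2(N_F)$. The two contributions are
\[\int_F\operatorname{td}(F)\,f(\theta_F+iy)\qquad\text{and}\qquad\int_F\operatorname{td}(F)\bigl(1+c_2(F)f(\theta_F+iy)\bigr).\]
We conclude with $\operatorname{td}(F)=1+c_2(F)/12$ and $f''=6f^2-f$.
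\end{proof}

The lemma applies to every nontrivial power of $g$. In particular, no part of the sum \eqref{L1} can exceed $3$ for any of these powers.

\subsection{The bound on the order}

Assume that $p\geq13$. By Feit and Thompson \cite{FT}, a finite subgroup of $GL_d(\C)$ has a normal abelian Sylow $p$-subgroup when $p>2d+1$. This applies to $\widetilde G_x$.

We use the following observation twice. Let $h\in\widetilde G_x\setminus G_x$ be isolated, with an eigenvalue $e^{2\pi i/pm}$, and suppose that its centralizer in $G_x$ has order $m$. Then its $G_x$-conjugates contribute at least
\begin{equation}\label{big}
\frac1{4m}f\Bigl(\frac{2\pi}{pm}\Bigr)>\frac{p^2m}{16\pi^2}
\end{equation}
to \eqref{L1}, for the power of $g$ which $h$ lifts. This forces $p^2m<474$, that is,
\begin{equation}\label{cases}
(p,m)\in\{(13,1),(13,2),(17,1),(19,1)\}.
\end{equation}

\begin{lem}\label{nosurface}
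If $p\geq13$, every fixed surface is a torus in the smooth locus of $X$ which contributes zero to \eqref{L1} and \eqref{L2}.
\end{lem}

\begin{proof}
Consider a point of a fixed surface $F$ over $x\in X$. It corresponds to a plane in the chart at $x$. The pointwise stabilizer of this plane injects into $\widetilde G_x/G_x$, so it is generated by an element $r$ of order $p$. The stabilizer $G'$ of the plane in $G_x$ normalizes $\langle r\rangle$, and therefore centralizes it. Thus $G'$ is the centralizer of $r$ in $G_x$. It acts faithfully on an eigenline of $r$ normal to the plane, so it is cyclic, say of order $m$. The surface $F$ has a point of type $A_{m-1}$ there.

If $m=1$, then $x$ is smooth. Indeed, if $p$ divides $|G_x|$, the Sylow subgroup of $\widetilde G_x$ meets $G'$ nontrivially. If it does not, then $\widetilde G_x=\langle r\rangle\times G_x$ and $G'=G_x$.

Suppose that $m>1$ and $p\nmid m$. The cyclic group $\langle r\rangle\times G'$ has a generator $h$ with normal eigenvalue $e^{2\pi i/pm}$. It is isolated, and its centralizer in $G_x$ is $G'$. By \eqref{cases}, $(p,m)=(13,2)$, and by \eqref{big} the point contributes more than $2$. The relevant power of $g$ is the one with normal angle $\pi+\pi/13$ along $F$. So $F$ has at most one such point.

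Now let $F$ be birational to a K3 surface, with singular points $A_{m_i-1}$. Then
\[\sum(m_i-1)\leq19,\qquad c_2(F)=24-\sum\Bigl(m_i-\frac1{m_i}\Bigr).\]
So at most one $m_i$ is divisible by $p$, and it equals $p\leq19$. Hence $c_2(F)\geq9.5,\ 7,\ 5$ for $p=13,\ 17,\ 19$ respectively, and $c_2(F)=24$ for $p\geq23$. For the power of $g$ with $\theta_F=2\pi/p$, the surface contributes more than $p^2c_2(F)/48\pi^2$ to \eqref{L1}. In each case this exceeds $3$.

Thus $F$ is a torus, and it lies in the smooth locus. We have $c_2(F)=0$, and $c_2(N_F)$ is an integer. For $\theta_F=2\pi/p$ its coefficient in \eqref{L1} exceeds $50$. So $c_2(N_F)=0$.
\end{proof}

\begin{lem}\label{points}
Let $p\geq13$ and let $x$ be an isolated fixed point. Then $p\leq19$. Moreover, either $x$ is smooth, or $p=13$ and $G_x=\{\pm1\}$.
\end{lem}

\begin{proof}
The group $\widetilde G_x$ acts freely outside the origin, so its abelian subgroups are cyclic. Let $P$ be its Sylow $p$-subgroup, and let $A$ be any maximal abelian subgroup containing $P$. Write $|A|=pm$, where $m=|A\cap G_x|$. Some generator of $A$ has the eigenvalue $e^{2\pi i/pm}$, and its centralizer is $A$. So \eqref{cases} holds.

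In particular $|P|=p$, and $\widetilde G_x=P\times G_x$. Every element of $G_x$ then lies in such a subgroup $A$. So it has order at most $2$, and it is trivial unless $p=13$. The only involution acting freely outside the origin is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Assume that $p\geq13$. By Lemma \ref{nosurface}, only isolated fixed points contribute to \eqref{L1} and \eqref{L2}. There is at least one, so $p\in\{13,17,19\}$ by Lemma \ref{points}.

Put $f_a=f(2\pi a/p)$. The numbers $f_1,\dots,f_{(p-1)/2}$ are Galois conjugate, and their sum is $(p^2-1)/24$. They are linearly independent over $\Q$. Indeed, $f_a=(p/2\pi)^2\sum_{j\equiv a\ (p)}j^{-2}$, so for every even Dirichlet character $\chi$ modulo $p$ the sum $\sum\chi(a)f_a$ is a nonzero multiple of $L(2,\chi)\neq0$.

A smooth fixed point with weights $\pm a,\pm a'$ contributes $f_a+f_{a'}$ to \eqref{L2}. A singular one contributes $2f_{2a}+2f_{2a'}$, where $\pm a,\pm a'$ are the weights of the lift of order $p$; this follows from $f(\theta)+f(\theta+\pi)=4f(2\theta)$. The right hand side of \eqref{L2} is rational. So all the $f_a$ occur with the same total multiplicity $W\geq1$. In particular, there are at most $W(p-1)/4$ isolated fixed points.

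From $f\geq\frac14$ we get $f(\alpha)f(\beta)\geq\frac14(f(\alpha)+f(\beta))-\frac1{16}$. Inserting this in \eqref{L1} gives
\[3\geq W\Bigl(\frac{p^2-1}{96}-\frac{p-1}{64}\Bigr).\]
The bracket equals $\frac{25}{16}$, $\frac{11}4$, $\frac{111}{32}$ for $p=13,17,19$. Hence $p\neq19$ and $W=1$. So all isolated fixed points are smooth, and their weights partition $\{1,\dots,(p-1)/2\}$ into pairs. The same holds for every nontrivial power of $g$.

Let $p=17$. We have $f_1f_4>4$, and $f_a$ decreases with $a$. So neither the ratio of the two weights at a fixed point, nor its inverse, is $\pm2$, $\pm3$ or $\pm4$. The remaining ratios are $\pm5$ and $\pm7$, which are inverse to each other. Thus some power of $g$ has a fixed point with weights $\{1,5\}$. This point contributes $f_1f_5>2.9$ to \eqref{L1}, and the other three contribute at least $3/16$. The total exceeds $3$.

Let $p=13$. To four decimal places,
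\[(f_1,\dots,f_6)=(4.3651,\ 1.1576,\ 0.5685,\ 0.3691,\ 0.2860,\ 0.2537).\]
If $1$ is paired with $2$, the left hand side of \eqref{L1} exceeds $5$. If $1$ is paired with $3$, it is at most $f_1f_3+f_2f_4+f_5f_6<2.99$. Otherwise it is at most $f_1f_4+f_2f_3+f_3f_4<2.5$. In no case is it equal to $3$.
\end{proof}

\subsection{The two new automorphisms of Nikulin-type orbifolds}

Let $X$ be of Nikulin-type. It has $b_2=16$, $b_3=0$, Fujiki relation $\int\alpha^4=6q(\alpha)^2$, and $28$ singular points, all with local group $\{\pm1\}$ (see \cite{BMM,FM}). By \cite[Table 1, nos.\ 20 and 7]{BMM}, the invariant lattice has rank $4$ in case (i) of Theorem \ref{thmC}, and rank $6$ in case (ii). So $t_2=1$ and $t_2=-4$ respectively.

\begin{proof}[Proof of Theorem \ref{thmC} (i)]
We average \eqref{L1} and \eqref{L2} over the four nontrivial powers of $g$. The totals are $3$ and $10$. The averaged contributions are as follows.
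\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|cc}
\hline
component of the fixed locus & to \eqref{L1} & to \eqref{L2}\\
\hline
smooth point, ratio of weights $\pm2$ & $1/5$ & $1$\\
smooth point, ratio of weights $\pm1$ & $3/10$ & $1$\\
singular point, ratio of weights $\pm2$ & $3/5$ & $2$\\
singular point, ratio of weights $\pm1$ & $19/10$ & $2$\\
torus $F$ & $13\,c_2(N_F)/20$ & $0$\\
\hline
\end{tabular}
\end{center}
A K3 surface with $a$ nodes, together with the isolated lifts at these nodes, would contribute $\frac7{12}(24-\frac32a)+\frac78a=14$ to \eqref{L2}. So there is none, and every fixed singular point is an isolated fixed point. Their number is congruent to $28$ modulo $5$ and is at most $5$. Hence there are three of them, and there are four smooth isolated fixed points.

These seven points contribute at least $13/5$ to \eqref{L1}. So a fixed torus $F$ would have $[F]^2=c_2(N_F)=0$. Let $\omega$ be the K\"ahler form of an invariant hyperk\"ahler metric. A harmonic primitive $(1,1)$-form $\alpha$ is of type $(1,1)$ for all three complex structures, so it is anti-self-dual on $F$, and $\int_F\omega\wedge\alpha=0$. Therefore $[F]$ is the sum of a nonzero multiple of $\omega^2$ and a primitive $(2,2)$-class. The Hodge--Riemann relations give $[F]^2>0$. So there is no fixed torus.
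\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (ii)]
The right hand side of \eqref{L2} is zero. So there is no isolated lift, and $c_2(F)=0$ for every fixed surface. Thus the fixed locus consists of $a$ tori and $s$ K3 surfaces with $16$ nodes, that is, Kummer surfaces. At a fixed singular point the lifts are $\pm\operatorname{diag}(1,1,-1,-1)$, so the point accounts for two nodes. Hence $g$ fixes $8s$ singular points, and $s\leq3$.

At these points $X/g$ is locally $(\C^2/\pm1)^2$. Along the rest of the fixed locus it has transversal $A_1$ singularities. The blow-up $Y$ of the image of the fixed locus is a crepant resolution of both. The complement of the exceptional divisors in $Y_{\rm reg}$ has fundamental group $\Z/2$, generated by a loop around any of these divisors; there is at least one by \eqref{L1}. So $Y$ is an irreducible symplectic orbifold. It has
\[b_2=6+s+a,\qquad b_3=4a,\qquad k=14-4s\ \text{ singular points, all of type }\C^4/\pm1 .\]
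Kawasaki's formula for $\chi(\cO_Y)$ and for $4\chi(\cO_Y)-\chi(\Omega^1_Y)$ gives
\[\frac{3c_2^2-c_4}{720}+\frac k{32}=3,\qquad \frac{c_4}6+\frac k4=8+2b_2-\frac{b_3}2 .\]
Hence $c_4=99+18s$ and $c_2^2=648+36s$. The Hitchin--Sawon formula and Guan's inequality hold for orbifolds \cite{FM}. For $\alpha\in\HH^2(Y,\Q)$ of nonzero square, they read
\[3\,\frac{(\int c_2\alpha^2)^2}{\int\alpha^4}=\frac{7c_2^2-4c_4}5,\qquad c_2^2\geq\frac{3b_2}{b_2+2}\cdot\frac{(\int c_2\alpha^2)^2}{\int\alpha^4}.\]
Take $\alpha$ induced by an invariant class on $X$, so that $\int_Y\alpha^4=3q(\alpha)^2$. The first formula shows that $(7c_2^2-4c_4)/5=36(23+s)$ is a rational square. So $s=2$ and $k=6$. The inequality becomes $720\geq900\,b_2/(b_2+2)$, that is, $b_2\leq8$. Hence $a=0$.
\end{proof}

\begin{rmk}
Fujiki's orbifold attached to the group $(\Z/4)^2$ also has $b_2=8$ and six singular points \cite{Fujiki,Menet33}. We expect $Y$ to be deformation equivalent to it, but we have not proved this.
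\end{rmk}

\end{document}
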